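\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cuts}{\mathcal{N}}
\newcommand{\upto}[2]{\binom{#1}{\leq #2}}

\title{Counting small cuts in dense digraphs via degree orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-cut of a digraph is a set of vertices that is left by at most $k$ arcs. In 2013 Fomin and Pilipczuk proved that an $n$-vertex semi-complete digraph of cutwidth at most $k$ has at most $2^{O(\sqrt{k\log k})}\cdot n$ such cuts, and asked whether the logarithm can be removed. We show that it can, with no assumption on cutwidth and in a much larger class: an $n$-vertex digraph of independence number at most $\alpha$ has at most $\upto{n}{\alpha}\cdot\exp(\pi\sqrt{2\alpha k/3})$ $k$-cuts. Both the degree of the polynomial and the constant in the exponent are optimal. The proof extends outdegree orderings from tournaments to arbitrary digraphs, and shows that redirecting all arcs along such an ordering can only increase the generating function of cuts. As a consequence, {\sc Feedback Arc Set} and several other layout and cut problems can be solved in time $2^{O(\sqrt{\alpha k})}\cdot n^{O(\alpha)}$. For {\sc Cutwidth} and {\sc Optimal Linear Arrangement} in semi-complete digraphs, the resulting algorithms match the known lower bounds under the Exponential Time Hypothesis.
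\end{abstract}

\section{Introduction}

{\bf Layout problems in dense digraphs.} Many problems on digraphs ask for an ordering of the vertices in which few arcs point the wrong way. Such problems are often easier in tournaments and in \emph{semi-complete} digraphs, where every two vertices are joined by at least one arc. Alon, Lokshtanov, and Saurabh~\cite{als} solved {\sc Feedback Arc Set} in tournaments in time $2^{O(\sqrt{k}\log k)}n^{O(1)}$, where $k$ is the size of the solution. Feige~\cite{feige} and Karpinski and Schudy~\cite{ks} improved this to $2^{O(\sqrt{k})}n^{O(1)}$.

The starting point of this paper is the work of Pilipczuk~\cite{pil} on width measures of semi-complete digraphs. Its key observation is that the small cuts of such a digraph are controlled by one ordering, namely the ordering by outdegrees. Every small cut is close to a prefix of it. Hence there are few small cuts, and a dynamic program can run over all of them.

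\vskip 0.15cm

\noindent{\bf The number of small cuts.} Call a set of vertices a \emph{$k$-cut} if at most $k$ arcs leave it. Fomin and Pilipczuk~\cite{fp} showed that a bound on the number of $k$-cuts is all that one needs for a range of layout problems. They related the $k$-cuts of a transitive tournament to integer partitions, and deduced that a semi-complete digraph of cutwidth at most $k$ has at most $2^{O(\sqrt{k\log k})}\cdot n$ $k$-cuts. They closed their paper with the following problem.

\begin{quote}
Does every $n$-vertex semi-complete digraph of cutwidth at most $k$ have at most $2^{O(\sqrt{k})}\cdot n^{O(1)}$ $k$-cuts? Can the factor $\sqrt{\log k}$ be removed from the exponents of the algorithms for {\sc Cutwidth} and {\sc Optimal Linear Arrangement}?
\end{quote}

Barbero, Paul, and Pilipczuk~\cite{bpp} later showed that this factor is all that could be gained. Under the Exponential Time Hypothesis (ETH), these two problems cannot be solved in semi-complete digraphs in time $2^{o(\sqrt{k})}n^{O(1)}$ and $2^{o(k^{1/3})}n^{O(1)}$, respectively.

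Semi-complete digraphs are exactly the digraphs of independence number one. Following Fradkin and Seymour~\cite{fs}, it is natural to allow any bounded independence number $\alpha$. Misra, Saurabh, Sharma, and Zehavi~\cite{mssz} carried the cut counting approach over to this class using chromatic coding. Their bounds have logarithmic factors in the exponent and, like those of~\cite{fp}, concern digraphs that have a good layout. Madathil, Sharma, and Zehavi~\cite{msz} gave a subexponential algorithm for {\sc Directed Bisection} in semi-complete digraphs, a problem where no good layout is available. To our knowledge, these are the best previous results.

\vskip 0.15cm

\noindent{\bf Our results and techniques.} We answer both questions in the affirmative, and determine the growth rate of the number of $k$-cuts for every independence number. Write $\upto{n}{\alpha}=\sum_{i=0}^{\alpha}\binom{n}{i}$.

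\begin{theorem}\label{thm:main}
For every $k\geq 0$, a digraph with $n$ vertices and independence number at most $\alpha$ has at most
$$\kappa(n,\alpha,k):=\upto{n}{\alpha}\cdot \exp\left(\pi\sqrt{2\alpha k/3}\right)$$
$k$-cuts. In particular, a semi-complete digraph has at most $(n+1)\exp(\pi\sqrt{2k/3})$ $k$-cuts.
\end{theorem}

The theorem also holds for weighted digraphs, as defined in Section~\ref{sec:prel}. A disjoint union of $\alpha$ transitive tournaments shows that it is tight up to a factor $(O(1+k/\alpha))^{\alpha}$. Figure~\ref{fig:table} lists the main algorithmic consequences. We also obtain $2^{O(\sqrt{\alpha k})}n^{O(\alpha)}$-time algorithms for {\sc Subset Feedback Arc Set} and {\sc Symmetric Multicut}. For the latter we prove that, under ETH, the exponent $\sqrt{\alpha k}$ is optimal in its dependence on both parameters.

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|c|}
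\hline
Problem & $\alpha$ & Previous results & This work\\
\hline
& & & \\[-0.3cm]
Number of $k$-cuts & $1$ & $2^{O(\sqrt{k\log k})}$, if cutwidth $\leq k$~\cite{fp} & $2^{3.71\sqrt{k}}$\\[0.1cm]
Number of $k$-cuts & fixed & $2^{\tilde O(\sqrt{k})}$, given a good layout~\cite{mssz} & $2^{3.71\sqrt{\alpha k}}$\\[0.1cm]
Feedback Arc Set & $1$ & $2^{5.24\sqrt{k}}$~\cite{fp} & $2^{3.71\sqrt{k}}$\\[0.1cm]
Cutwidth & $1$ & $2^{O(\sqrt{k\log k})}$~\cite{fp} & $2^{3.71\sqrt{k}}$\\[0.1cm]
Optimal Linear Arrangement & $1$ & $2^{O(k^{1/3}\sqrt{\log k})}$~\cite{fp} & $2^{O(k^{1/3})}$\\[0.1cm]
Directed Bisection & $1$ & $2^{\tilde O(\sqrt{k})}$~\cite{msz} & $2^{3.71\sqrt{k}}$\\[0.1cm]
Feedback Arc Set, Cutwidth & fixed & $2^{\tilde O(\sqrt{k})}$~\cite{mssz} & $2^{3.71\sqrt{\alpha k}}$\\[0.05cm]
\hline
\end{tabular}
\caption{Old and new bounds. Factors polynomial in $n$ are omitted, and $\tilde O$ hides powers of $\log k$. The constant $3.71$ is an upper bound on $\pi\sqrt{2/3}/\ln 2$.}\label{fig:table}
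\end{figure}

The logarithm in~\cite{fp} comes from comparing a digraph with a transitive tournament one cut at a time, along an ordering of small width. We go back to the degree ordering of~\cite{pil} and compare all cuts at once. For $0<q<1$, give a cut of value $h$ the weight $q^h$, and let $Z$ be the total weight. The value of a cut depends on the directions of the arcs only through the outdegrees, and it is an affine function of them. Using this, we show that if all arcs of a tournament are redirected along its outdegree ordering, then $Z$ does not decrease. Individual cuts may become more expensive, but on average nothing is lost.

When some pairs of vertices are not adjacent, the outdegree no longer tells where a vertex lies. We then sort the vertices by the probability of belonging to a random cut, drawn proportionally to the weights above. In a tournament the outdegree ordering is such an ordering. In any digraph, redirecting the arcs along it does not decrease $Z$. This reduces the problem to acyclic digraphs. There we scan the ordering and guess a cut by tossing biased coins. The independence number ensures that, once $\alpha$ vertices are revealed, every cut is guessed with probability at least a fixed multiple of its weight.

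Some of the ingredients are classical. The formula for a cut in terms of outdegrees underlies Landau's theorem on score sequences~\cite{landau}. The reduction to acyclic digraphs reflects the known fact that the outdegree vectors of orientations of a graph span a polytope whose vertices are the acyclic orientations. Revealing a few vertices and then scanning the rest is in the spirit of Kleitman and Winston~\cite{kw}. The passage from counting cuts to algorithms is that of~\cite{fp,pil}.

\vskip 0.15cm

\noindent{\bf Organization.} Section~\ref{sec:prel} contains the definitions and two basic facts about cuts. Section~\ref{sec:order} introduces the orderings and gives the reduction to acyclic digraphs. Section~\ref{sec:count} proves Theorem~\ref{thm:main} and its tightness. Section~\ref{sec:algo} is devoted to algorithms, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prel}

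\subsection{Notation and basic definitions}

A \emph{weighted digraph} $D$ consists of a set $V$ of $n\geq 1$ vertices and a nonnegative weight $w(u,v)$ for each ordered pair of distinct vertices. In algorithms the weights are rational. An ordinary digraph, which has no loops or parallel arcs but may have two opposite arcs, is the case of weights $0$ and $1$.

Vertices $u,v$ are \emph{adjacent} if $w(u,v)+w(v,u)\geq 1$. The adjacent pairs form the \emph{underlying graph} of $D$, and the \emph{independence number} of $D$ is that of its underlying graph. The \emph{outdegree} of $v$ is $d^+_D(v)=\sum_{u\neq v} w(v,u)$. An \emph{outdegree ordering} lists the vertices by nondecreasing outdegree.

For disjoint sets $X,Y\subseteq V$, let $w(X,Y)$ be the sum of $w(x,y)$ over $x\in X$ and $y\in Y$. The \emph{value} of a set $X\subseteq V$ is $\partial_D(X)=w(X,V\setminus X)$, and $X$ is a \emph{$k$-cut} if $\partial_D(X)\leq k$. The sets $\emptyset$ and $V$ count as cuts. For $0<q<1$ we define
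$$Z(D,q)=\sum_{X\subseteq V} q^{\partial_D(X)}\qquad\textrm{and}\qquad F(q)=\prod_{i\geq 1}\frac{1}{1-q^i}.$$

\subsection{Layout and cut problems}

An arc is \emph{forward} in an ordering if its tail precedes its head. As in~\cite{pil}, it is the forward arcs that we pay for. Each problem below receives a weighted digraph and a number $k$.
\begin{itemize}
\item {\sc Feedback Arc Set}: is there an ordering whose forward arcs have total weight at most $k$?
\item {\sc Cutwidth}: is there an ordering all of whose prefixes are $k$-cuts?
\item {\sc Optimal Linear Arrangement}: is there an ordering for which the values of the prefixes sum to at most $k$? We consider this problem only for ordinary digraphs.
\item {\sc Directed Bisection}: is there a $k$-cut with exactly $\lfloor n/2\rfloor$ vertices?
\item {\sc Subset Feedback Arc Set}: given also a set of terminal vertices, can one delete arcs of total weight at most $k$ so that no directed cycle passes through a terminal?
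\item {\sc Symmetric Multicut}: given also a set of pairs of vertices, called \emph{requests}, can one delete arcs of total weight at most $k$ so that no request lies within one strong component?
\end{itemize}

\subsection{Cuts and outdegrees}

A \emph{fractional orientation} of a graph $G$ is a weighted digraph on $V(G)$ in which $w(u,v)+w(v,u)$ equals $1$ when $uv\in E(G)$, and equals $0$ otherwise.

\begin{lemma}\label{lem:thin}
For every weighted digraph $D$ there is a fractional orientation $D'$ of its underlying graph such that $Z(D,q)\leq Z(D',q)$ for all $0<q<1$.
\end{lemma}
\begin{proof}
For each adjacent pair, divide both weights by their sum. For each other pair, set both weights to zero. No weight increases, so no cut value increases.
\end{proof}

\begin{lemma}\label{lem:degrees}
If $D$ is a fractional orientation of $G$, then every $X\subseteq V$ satisfies
$$\partial_D(X)=\sum_{v\in X} d^+_D(v)-|E(G[X])|.$$
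\end{lemma}
\begin{proof}
The sum of outdegrees counts the weight leaving $X$, together with one unit for each edge inside~$X$.
\end{proof}

\section{Degree orderings beyond tournaments}\label{sec:order}

Throughout this section we fix $0<q<1$ and a fractional orientation $D$ of a graph $G$. The \emph{random cut} is the random set $\mathbf{X}\subseteq V$ with $\Pr[\mathbf{X}=X]=q^{\partial_D(X)}/Z(D,q)$. For $v\in V$, let $p(v)=\Pr[v\in\mathbf{X}]$.

\begin{definition}
An ordering $(v_1,\ldots,v_n)$ of $V$ is a \emph{$q$-ordering} of $D$ if $p(v_1)\geq p(v_2)\geq\ldots\geq p(v_n)$.
\end{definition}

These orderings appear only in the analysis, so we never have to compute them. We first check that they extend the orderings used in~\cite{pil}.

\begin{lemma}\label{lem:extends}
If $G$ is complete, then every outdegree ordering of $D$ is a $q$-ordering.
\end{lemma}
\begin{proof}
Let $d^+_D(u)\leq d^+_D(v)$. Replacing $u$ by $v$ is a bijection from the sets that contain $u$ but not $v$ to the sets that contain $v$ but not $u$. It preserves the size of a set, and hence the number of edges inside. By Lemma~\ref{lem:degrees} it changes the value by $d^+_D(v)-d^+_D(u)\geq 0$, so it does not increase the probability of the set. Therefore $p(u)\geq p(v)$.
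\end{proof}

For an ordering $\sigma$ of $V$, let $G_\sigma$ be the acyclic digraph obtained by directing every edge of $G$ from its later endpoint to its earlier one. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:straighten}
If $\sigma$ is a $q$-ordering of $D$, then $Z(D,q)\leq Z(G_\sigma,q)$.
\end{lemma}
\begin{proof}
Let $\Delta(X)=\partial_{G_\sigma}(X)-\partial_D(X)$. Both digraphs are fractional orientations of $G$, so Lemma~\ref{lem:degrees} gives
$$\Delta(X)=\sum_{v\in X}\left(d^+_{G_\sigma}(v)-d^+_D(v)\right).$$
We take the expectation over the random cut and group the terms by edges. In $G_\sigma$ the tail of each arc is the later endpoint, so its value of $p$ is the smaller of the two. Thus
\begin{align*}
\Ex[\Delta(\mathbf{X})]&=\sum_{v\in V}p(v)\,d^+_{G_\sigma}(v)-\sum_{v\in V}p(v)\,d^+_D(v)\\
&=\sum_{uv\in E(G)}\Big(\min(p(u),p(v))-w(u,v)\,p(u)-w(v,u)\,p(v)\Big).
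\end{align*}
Since $w(u,v)+w(v,u)=1$ on every edge, each summand is nonpositive. Hence $\Ex[\Delta(\mathbf{X})]\leq 0$. The function $t\mapsto q^t$ is convex and decreasing, so by Jensen's inequality
$$\frac{Z(G_\sigma,q)}{Z(D,q)}=\Ex\left[q^{\Delta(\mathbf{X})}\right]\geq q^{\Ex[\Delta(\mathbf{X})]}\geq 1.\qedhere$$
\end{proof}

In particular, for every $q$ the transitive tournament maximizes $Z(D,q)$ among semi-complete digraphs on $n$ vertices.

\section{Counting cuts}\label{sec:count}

\subsection{Acyclic digraphs}

In this subsection $G$ is a graph of independence number at most $\alpha$, and $\sigma$ is any ordering of its vertex set $V$. For $Y\subseteq V$ and $v\in V$, the \emph{level} $\ell_Y(v)$ is the number of neighbours of $v$ that belong to $Y$ and precede $v$ in $\sigma$. If $Y=V\setminus X$, then
\begin{equation}\label{eq:levels}
\partial_{G_\sigma}(X)=\sum_{v\in X}\ell_Y(v).
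\end{equation}
So a vertex of high level is expensive to put in $X$. The next lemma says that few vertices of $Y$ have low level. It takes the place of the fact, used in~\cite{pil}, that a semi-complete digraph has few vertices of small outdegree.

\begin{lemma}\label{lem:spread}
Let $y_1,y_2,\ldots,y_{|Y|}$ be the vertices of $Y$ listed by nondecreasing level $\ell_Y$. Then $\ell_Y(y_j)\geq \lceil j/\alpha\rceil-1$ for every $j$.
\end{lemma}
\begin{proof}
Let $\ell=\ell_Y(y_j)$. Each of $y_1,\ldots,y_j$ has at most $\ell$ neighbours among these vertices that precede it in $\sigma$. Hence colouring them greedily in the order $\sigma$ uses at most $\ell+1$ colours. Every colour class is independent, so $j\leq\alpha(\ell+1)$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
For every $0<q<1$ we have $Z(G_\sigma,q)\leq \upto{n}{\alpha}\cdot F(q)^\alpha$.
\end{lemma}
\begin{proof}
Consider a set $X\subseteq V$ and let $Y=V\setminus X$. List $Y$ as in Lemma~\ref{lem:spread}, breaking ties by $\sigma$. The \emph{seed} of $X$, denoted $I(X)$, is the set of the first $\min(\alpha,|Y|)$ vertices on this list. By Lemma~\ref{lem:spread}, the next $\alpha$ vertices on the list have level at least $1$, the following $\alpha$ have level at least $2$, and so on. Consequently,
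\begin{equation}\label{eq:product}
\prod_{y\in Y\setminus I(X)}\left(1-q^{\ell_Y(y)}\right)\ \geq\ \prod_{i\geq 1}(1-q^i)^\alpha\ =\ F(q)^{-\alpha}.
\end{equation}

Now fix a set $I\subseteq V$ of at most $\alpha$ vertices, and generate a random partition of $V$ into two sides, left and right, as follows. Scan the vertices in the order $\sigma$. When $v$ is reached, let $\ell$ be the number of its neighbours that have already been put on the right.
\begin{itemize}
\item If $v\in I$, put $v$ on the right.
\item Otherwise, put $v$ on the left with probability $q^\ell$, and on the right with probability $1-q^\ell$.
\end{itemize}

Take any $X$ with $I(X)=I$, and let $Y=V\setminus X$. As long as the decisions agree with the partition $(X,Y)$, the number $\ell$ computed at $v$ equals $\ell_Y(v)$. Hence the probability that the left side is exactly $X$ equals
$$\prod_{v\in X}q^{\ell_Y(v)}\cdot\prod_{y\in Y\setminus I}\left(1-q^{\ell_Y(y)}\right).$$
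By~\eqref{eq:levels} and~\eqref{eq:product}, this is at least $q^{\partial_{G_\sigma}(X)}F(q)^{-\alpha}$. The probabilities of distinct outcomes sum to at most $1$, so
$$\sum_{X\,:\,I(X)=I}q^{\partial_{G_\sigma}(X)}\leq F(q)^\alpha.$$
The lemma follows by summing over the $\upto{n}{\alpha}$ choices of $I$.
\end{proof}

\subsection{Arbitrary digraphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a weighted digraph with $n$ vertices and independence number at most $\alpha$. Let $\lambda>0$ and $q=e^{-\lambda}$. Apply Lemma~\ref{lem:thin}, then Lemma~\ref{lem:straighten} to the resulting fractional orientation, and finally Lemma~\ref{lem:acyclic}. The first two steps preserve the underlying graph, so we obtain
\begin{equation}\label{eq:Z}
Z(D,q)\leq\upto{n}{\alpha}\cdot F(q)^\alpha.
\end{equation}
We use the standard estimate
$$\ln F(e^{-\lambda})=\sum_{i\geq 1}\sum_{j\geq 1}\frac{e^{-\lambda ij}}{j}=\sum_{j\geq 1}\frac{1}{j(e^{\lambda j}-1)}\leq\sum_{j\geq 1}\frac{1}{\lambda j^2}=\frac{\pi^2}{6\lambda}.$$
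Each $k$-cut contributes at least $e^{-\lambda k}$ to $Z(D,q)$. By~\eqref{eq:Z}, the number of $k$-cuts is therefore at most
$$\upto{n}{\alpha}\cdot\exp\left(\lambda k+\frac{\alpha\pi^2}{6\lambda}\right).$$
For $k>0$ we choose $\lambda=\pi\sqrt{\alpha/(6k)}$, which makes the exponent equal to $\pi\sqrt{2\alpha k/3}$. For $k=0$ we let $\lambda$ tend to infinity.
\end{proof}

\subsection{Tightness}

Let $P(h)$ be the number of partitions of the integer $h$. The asymptotic formula of Hardy and Ramanujan~\cite{hr} implies that there is a constant $c_1>0$ such that $P(h)\geq \frac{c_1}{h+1}\exp(\pi\sqrt{2h/3})$ for all $h\geq 0$. For $\alpha=1$, the construction below is the correspondence between cuts and partitions from~\cite{fp}.

\begin{theorem}\label{thm:tight}
There is a constant $c>0$ with the following property. If $n\geq 4k$ is a positive multiple of $\alpha$, then some tournament-union, namely the disjoint union of $\alpha$ transitive tournaments on $n/\alpha$ vertices each, has independence number $\alpha$ and at least
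$$\left(\frac{cn}{k+\alpha}\right)^{\alpha}\cdot\exp\left(\pi\sqrt{2\alpha k/3}\right)$$
$k$-cuts.
\end{theorem}
\begin{proof}
Let $m=n/\alpha$ and $h=\lfloor k/\alpha\rfloor$, so that $m\geq 4h$. Consider the transitive tournament on $\{1,\ldots,m\}$ with arcs directed from larger numbers to smaller ones. A set $\{i_1<\ldots<i_j\}$ has value $\sum_{t}(i_t-t)$, and the numbers $i_t-t$ form an arbitrary nondecreasing sequence of $j$ integers between $0$ and $m-j$. Thus, for each $j$ with $h\leq j\leq m-h$, exactly $P(h)$ sets of size $j$ have value $h$. There are at least $m/2$ such $j$.

Choosing one of these sets in each of the $\alpha$ tournaments gives a cut of value $\alpha h\leq k$. So there are at least $(mP(h)/2)^\alpha$ $k$-cuts. It remains to substitute the bound on $P(h)$ and to use $\sqrt{h}\geq\sqrt{k/\alpha}-1$ and $m/(h+1)\geq n/(k+\alpha)$.
\end{proof}

Since $\upto{n}{\alpha}\leq(en/\alpha)^\alpha$ for $n\geq\alpha$, the bounds of Theorems~\ref{thm:main} and~\ref{thm:tight} differ by a factor $(O(1+k/\alpha))^\alpha$.

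\section{Algorithms}\label{sec:algo}

In this section $D$ is the input weighted digraph, $\alpha$ is its independence number, and $\cuts_k$ is the family of its $k$-cuts. The algorithms do not need to know $\alpha$. The notation $O^*$ hides a polynomial in the input size whose degree is an absolute constant. The following lemma is from~\cite{fp}. We recall the proof, which works equally well with weights.

\begin{lemma}\label{lem:enumerate}
The family $\cuts_k$ can be listed in time $O^*(|\cuts_k|)$, and hence in time $O^*(\kappa(n,\alpha,k))$.
\end{lemma}
\begin{proof}
Consider the vertices one by one, and branch on whether the current vertex belongs to the cut. At each node of the search tree, one maximum flow computation gives the least value of a set consistent with the decisions made so far. Discard the node if this value exceeds $k$. Every remaining node is an ancestor of a leaf that represents a $k$-cut, so at most $(n+1)|\cuts_k|$ nodes remain. The second bound follows from Theorem~\ref{thm:main}.
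\end{proof}

\subsection{Vertex orderings}

\begin{theorem}\label{thm:orderings}
{\sc Feedback Arc Set}, {\sc Cutwidth}, and {\sc Directed Bisection} can be solved in time $O^*(\kappa(n,\alpha,k))$. {\sc Optimal Linear Arrangement} can be solved in time $O^*(\kappa(n,\alpha,2k^{2/3}))$.
\end{theorem}
\begin{proof}
For {\sc Directed Bisection} it is enough to inspect the sizes of the sets in $\cuts_k$.

For the other problems we use an auxiliary digraph, as in~\cite{pil,fp}. For a number $h$, let $\mathcal{D}_h$ have vertex set $\cuts_h$ and an arc from $X$ to $X\cup\{v\}$ whenever $v\notin X$ and both sets are in $\cuts_h$. It is acyclic, and by Lemma~\ref{lem:enumerate} it can be built in time $O^*(\kappa(n,\alpha,h))$. Its paths from $\emptyset$ to $V$ correspond to the orderings all of whose prefixes are $h$-cuts. Thus {\sc Cutwidth} is a reachability question in $\mathcal{D}_k$.

For {\sc Feedback Arc Set}, give the arc from $X$ to $X\cup\{v\}$ the length $w(\{v\},V\setminus(X\cup\{v\}))$. The length of a path is then the total weight of the forward arcs of its ordering. If this weight is at most $k$, then every prefix is a $k$-cut. So a shortest path computation in $\mathcal{D}_k$ solves the problem.

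For {\sc Optimal Linear Arrangement}, give the same arc the length $\partial_D(X\cup\{v\})$. It suffices to show that in an ordering of cost at most $k$ every prefix has value at most $2k^{2/3}$; a similar bound appears in~\cite{fp}. Define the span of a forward arc as the difference between the positions of its endpoints. The cost of the ordering is the sum of the spans. Suppose that $h$ arcs leave some prefix. At most $s$ of them have span exactly $s$, so at most $t^2$ of them have span at most $t$, for every real $t\geq 0$. Taking $t=\sqrt{h/2}$, at least $h/2$ of them have span larger than $t$. Hence $k\geq (h/2)^{3/2}$, that is, $h\leq 2k^{2/3}$.
\end{proof}

For $\alpha=1$ this gives time $2^{O(\sqrt{k})}n^{O(1)}$ for {\sc Cutwidth} and $2^{O(k^{1/3})}n^{O(1)}$ for {\sc Optimal Linear Arrangement}, matching the lower bounds of~\cite{bpp}.

The weighted case covers Kemeny rank aggregation. Let $w(u,v)$ be the fraction of voters who rank $v$ before $u$; then $\alpha=1$. The weight of the forward arcs of an ordering is its average Kendall tau distance to the votes. So a ranking at average distance at most $k$ can be found, if one exists, in time $O^*(2^{3.71\sqrt{k}})$.

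\subsection{Ordered partitions}

An \emph{ordered partition} is a sequence $(V_1,\ldots,V_r)$ of nonempty sets that partition $V$. Its \emph{cost} is $\sum_{i<j}w(V_i,V_j)$.

\begin{lemma}\label{lem:partitions}
Suppose that some subsets of $V$ are called admissible, and that admissibility can be tested in polynomial time. Then in time $O^*(\kappa(n,\alpha,k)^2)$ one can find an ordered partition into admissible sets of cost at most $k$, or conclude that there is none.
\end{lemma}
\begin{proof}
Build a digraph on $\cuts_k$ with an arc from $X$ to $X'$ whenever $X\subsetneq X'$ and $X'\setminus X$ is admissible. Give this arc the length $w(X'\setminus X,V\setminus X')$. A path from $\emptyset$ to $V$ defines an ordered partition into admissible sets, whose cost is the length of the path. Conversely, in an ordered partition of cost at most $k$ each set $V_1\cup\ldots\cup V_i$ is a $k$-cut, so the partition arises from such a path. It remains to compute a shortest path.
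\end{proof}

\begin{theorem}\label{thm:partitions}
{\sc Subset Feedback Arc Set} and {\sc Symmetric Multicut} can be solved in time $2^{O(\sqrt{\alpha k})}n^{O(\alpha)}$, up to a factor polynomial in the input size.
\end{theorem}
\begin{proof}
For the first problem, call a set admissible if it is a singleton or contains no terminal. For the second, call it admissible if it contains no request. Given an ordered partition into admissible sets, delete all arcs that go from an earlier part to a later one. Every remaining cycle lies within one part, so this is a solution, and its weight is the cost of the partition.

Conversely, after a solution is deleted, the strong components are admissible. They can be ordered so that no remaining arc goes from an earlier component to a later one. The cost of this ordered partition is at most the weight of the solution. Hence Lemma~\ref{lem:partitions} applies.
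\end{proof}

We finish by showing that the factor $\sqrt{\alpha}$ in the exponent cannot be avoided. Impagliazzo, Paturi, and Zane~\cite{ipz} proved that ETH implies the existence of a constant $c_0>0$ such that {\sc $3$-Colouring} of $N$-vertex graphs cannot be solved in time $2^{c_0N}N^{O(1)}$.

\begin{theorem}\label{thm:eth}
Assume ETH. For no fixed $\alpha\geq 1$ can {\sc Symmetric Multicut} be solved in time $2^{(c_0/2)\sqrt{\alpha k}}\,n^{O(1)}$ in ordinary digraphs of independence number at most $\alpha$.
\end{theorem}
\begin{proof}
Let $H$ be a graph on $N$ vertices. After adding fewer than $\alpha$ isolated vertices we may assume that $N=\alpha m$ for an integer $m$. Split $V(H)$ into groups $U_1,\ldots,U_\alpha$ of size $m$.

Define a graph $G$ on the set $V(H)\times\mathbb{Z}_3$ together with three new vertices $a_0,a_1,a_2$. Make each set $U_j\times\mathbb{Z}_3$ a clique, and make each $a_i$ adjacent to all other vertices. The independence number of $G$ is $\alpha$. Obtain $D$ by replacing every edge of $G$ with two opposite arcs. The cost of an ordered partition of $D$ is then the number of edges of $G$ between different parts. The requests are:
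\begin{itemize}
\item the three pairs among $a_0,a_1,a_2$;
\item the three pairs among $(v,0),(v,1),(v,2)$, for each $v\in V(H)$;
\item the pair $\{(u,i),(v,i)\}$, for each $uv\in E(H)$ and $i\in\mathbb{Z}_3$.
\end{itemize}
Let $k=3\alpha m^2+6N+3$. By the proof of Theorem~\ref{thm:partitions}, the instance is positive if and only if some partition separates all requests and cuts at most $k$ edges of $G$.

Given a proper colouring $\varphi\colon V(H)\to\mathbb{Z}_3$, put $(v,i)$ in the part of $a_{\varphi(v)+i}$. This separates all requests and splits each clique $U_j\times\mathbb{Z}_3$ into three sets of size $m$. So exactly $k$ edges are cut.

Conversely, take a partition that separates all requests. It cuts the $3$ edges among $a_0,a_1,a_2$. Each part contains at most $m$ vertices of each clique $U_j\times\mathbb{Z}_3$, so at least $3m^2$ edges of each of these cliques are cut. Each of the $3N$ vertices $(v,i)$ has at least two cut edges to $\{a_0,a_1,a_2\}$, and it has three unless it shares a part with one of these vertices. Thus, if at most $k$ edges are cut, there are only three parts. Colouring $v$ by the part containing $(v,0)$ gives a proper $3$-colouring of $H$.

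Finally, $\alpha k=3N^2+6\alpha N+3\alpha\leq 4N^2$ when $N$ is large. An algorithm as in the statement would therefore solve {\sc $3$-Colouring} in time $2^{c_0N}N^{O(1)}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Lemma~\ref{lem:straighten} identifies the exact maximizer of $Z(D,q)$ when $\alpha=1$. For larger $\alpha$, our bound~\eqref{eq:Z} is not exact. Is $Z(D,q)$ maximized, for every $q$, by the disjoint union of $\alpha$ transitive tournaments of almost equal sizes? In the limit $q\to 0$ this follows from Dilworth's theorem, and to first order at $q=1$ it is Tur\'an's theorem.

By Theorem~\ref{thm:tight}, an algorithm that lists all $k$-cuts must spend time of order $n^\alpha$ in the worst case, even for fixed $k$. It would be interesting to know whether {\sc Feedback Arc Set} or {\sc Cutwidth} can be solved in time $f(\alpha)\cdot 2^{O(\sqrt{\alpha k})}\cdot n^{O(1)}$, with the degree of the polynomial independent of $\alpha$.

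\end{document}
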